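\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator*{\VV}{\mathbb{V}}
\DeclareMathOperator{\dist}{dist}
\providecommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A second-moment proof of the Friedgut--Kalai--Naor theorem\\ for slices of the Boolean cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Filmus's version of the Friedgut--Kalai--Naor (FKN) theorem describes the Boolean functions on the slice $\binom{[n]}{k}$, $2 \leq k \leq n/2$, that are $\epsilon$-close to an affine function. Up to negation, each of them is $O(\epsilon)$-close to a maximum of at most $\max(1,O(\sqrt{\epsilon}/p))$ coordinates, where $p = k/n$.

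We give a two-page proof of this theorem, valid for the whole range of parameters and with explicit constants. It uses only the first two moments of the coordinates and the symmetry of the slice under transpositions. It needs neither hypercontractivity nor estimates on the hypergeometric distribution. The classical FKN theorem, on which the original proof rests, comes out as a corollary.
\end{abstract}

\section{Introduction} \label{sec:intro}

Many results in analysis of Boolean functions turn approximate algebraic structure into combinatorial structure. The prototype is due to Friedgut, Kalai and Naor~\cite{FKN}: a function $f\colon \{0,1\}^n \to \{0,1\}$ whose squared $L_2$ distance from an affine function is $\epsilon$ agrees with a constant, a coordinate or a negated coordinate on all but an $O(\epsilon)$ fraction of the inputs.

Filmus~\cite{Filmus} found the corresponding statement for the \emph{slice}
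\[
 \binom{[n]}{k} = \bigl\{ x \in \{0,1\}^n : x_1 + \cdots + x_n = k \bigr\}.
\]
Suppose that $2 \leq k \leq n/2$, and let $p = k/n$. For small $p$ there are new examples, since a sum of a few coordinates rarely exceeds~$1$. Filmus showed that there are essentially no others: if a Boolean function $f$ on the slice is $\epsilon$-close to affine, then $f$ or $1-f$ is $O(\epsilon)$-close to a maximum of at most $\max(1,O(\sqrt{\epsilon}/p))$ coordinates. The hidden constants do not depend on~$p$, and this uniformity is the main difficulty. The purpose of this paper is to give a short and self-contained proof of his theorem.

\paragraph{Comparison to other proofs}

The proof in~\cite{Filmus} applies the classical FKN theorem on random sub-cubes of the slice. It then handles the ranges $\epsilon < p/128$ and $\epsilon \geq p/128$ separately, the second through a further case analysis on sub-slices. Both ranges depend on a technical anticoncentration lemma for hypergeometric variables.

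Later work has concentrated on generalizations. Keller and Klein~\cite{KK} treat arbitrary degree $d$ on the slice by means of hypercontractivity, assuming $\epsilon \leq p^{Cd}$ for a constant~$C$. Dinur, Filmus and Harsha~\cite{DFH} obtain bounds uniform in~$p$, for every degree, on the biased cube (an earlier version of their paper also covers the slice). They combine the Kindler--Safra theorem~\cite{KS} with an agreement theorem; see~\cite{FilmusNote} for an agreement-based proof in degree~$1$. Jendrej, Oleszkiewicz and Wojtaszczyk~\cite{JOW} give elementary proofs of FKN theorems for sums of \emph{independent} variables.

The proof below quotes no structure theorem and never restricts $f$ to a sub-cube. A single argument covers all $2 \leq k \leq n/2$ and all $\epsilon$ below an absolute constant.

\paragraph{On the proof}

There are two steps. First we replace the affine approximation $\ell$ by an affine function $g$ with integer coefficients. To do so we read off the coefficients of $\ell$ modulo~$1$ from the correlations between the coordinates and the almost constant function $\exp(2\pi\sqrt{-1}\,\ell)$. Then we expand $\EE[g(g-1)]$. This quantity is small, and expanding it yields both the approximation by a maximum and the bound on the number of coordinates.

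Several ingredients are borrowed. The variance formula, the comparison of inputs that differ by a transposition, and rounding relative to a reference coordinate chosen by averaging all appear in~\cite{Filmus}. The plan of first making all coefficients integral, including the constant term, follows Filmus's work on the symmetric group~\cite{FilmusSn}. The polynomial $g(g-1)$ is used to measure non-Booleanity in~\cite{DFH}, and Filmus, Li and Minzer~\cite{FLM} expand its expectation to show that a sparse sum of indicators is nearly Boolean. The link between the characteristic function of a linear form on the slice and its coefficients modulo~$1$ is familiar from limit theorems and anticoncentration; see for example~\cite{ER,KSSS}.

Our contribution is the way the two steps are carried out. The identity~\eqref{eq:swap} takes the place of the classical FKN theorem and the random sub-cubes. The inequalities~\eqref{eq:alpha} and~\eqref{eq:main} take the place of the case analysis and the hypergeometric estimates.

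\paragraph{Applications}

The theorem is an ingredient in the removal lemma of Das and Tran for the Erd\H{o}s--Ko--Rado theorem~\cite{DasTran}, and in the FKN theorems for the multislice~\cite{FilmusMulti} and for high-dimensional expanders~\cite{DDFH}.

\paragraph{Paper organization}

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:statement} states the theorem and its consequence for the Boolean cube, and Section~\ref{sec:proof} proves the theorem.

\section{Preliminaries} \label{sec:prel}

\paragraph{Notations}

We write $[n] = \{1,\ldots,n\}$. Unless stated otherwise, probabilities refer to a uniformly random point of the slice. For a complex-valued function $F$ we put $\|F\|^2 = \EE |F|^2$ and $\VV F = \|F - \EE F\|^2$. Functions $f,g$ are \emph{$\epsilon$-close} when $\|f-g\|^2 \leq \epsilon$. If both are integer-valued then $\Pr[f \neq g] \leq \|f-g\|^2$, with equality if both are \emph{Boolean}, meaning $\{0,1\}$-valued. A function is \emph{affine} if it can be written as $c_0 + \sum_{i=1}^n c_i x_i$ with real coefficients $c_0,\ldots,c_n$. An empty maximum equals~$0$, and an empty minimum equals~$1$.

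For real $t$, let $e(t) = \exp(2\pi\sqrt{-1}\,t)$, and let $\dist(t,\ZZ)$ be the distance from $t$ to the nearest integer. Since $|e(t)-1| = 2|\sin \pi t|$,
\begin{equation} \label{eq:chord}
 4\dist(t,\ZZ) \leq |e(t)-1| \leq 2\pi\dist(t,\ZZ).
\end{equation}

\paragraph{Moments on the slice}

If $2 \leq k \leq n/2$ and $p = k/n$, then for distinct $i,j \in [n]$,
\begin{equation} \label{eq:moments}
 \EE x_i = p, \qquad \EE x_i x_j = p\,\frac{k-1}{n-1} \in \bigl[p^2/2,\, p^2\bigr].
\end{equation}

\section{Statement of main theorem} \label{sec:statement}

The following is~\cite[Theorem~3.1]{Filmus} with explicit constants, which we have not tried to optimize.

\begin{theorem} \label{thm:main}
 Let $2 \leq k \leq n-2$ and $p = \min(k/n,1-k/n)$, and let $f\colon \binom{[n]}{k} \to \{0,1\}$ be $\epsilon$-close to an affine function. There is a set $S \subseteq [n]$ with
 \[
  |S| \leq \max\bigl(1,\, 70\sqrt{\epsilon}/p\bigr)
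 \]
 such that one of $f,1-f$ is $10^4\epsilon$-close to $\max_{i \in S} x_i$ (if $k \leq n/2$) or to $\min_{i \in S} x_i$ (if $k \geq n/2$).
\end{theorem}

For $\epsilon < (p/35)^2$ we get $|S| \leq 1$, so that $f$ is close to a constant, a coordinate or a negated coordinate.

\subsection{The Boolean cube}

Let $\mu_p$ be the distribution on $\{0,1\}^n$ whose coordinates are independent with mean~$p$. Filmus~\cite[Theorem~3.3]{Filmus} transfers the theorem to $\mu_p$ by a limiting argument, which we recall. Nothing in Section~\ref{sec:proof} depends on it.

\begin{corollary} \label{cor:cube}
 Let $0 < p \leq 1/2$, and let $f\colon \{0,1\}^n \to \{0,1\}$ be $\epsilon$-close to an affine function under~$\mu_p$. Then one of $f,1-f$ is $10^4\epsilon$-close under $\mu_p$ to a maximum of at most $\max(1,70\sqrt{\epsilon}/p)$ coordinates.
\end{corollary}
\begin{proof}
 Regard $f$ as a function of the first $n$ coordinates of $\binom{[n']}{\lfloor pn' \rfloor}$, and let $n' \to \infty$. The joint distribution of any fixed set of coordinates converges to~$\mu_p$, so the sets given by Theorem~\ref{thm:main} have size bounded by some integer~$M$. After permuting the new coordinates, they all lie in $[n+M]$. Along a subsequence, both the set $S$ and the choice $f' \in \{f,1-f\}$ are fixed. In the limit, $S$ obeys the stated bound, and $f'$ is $10^4\epsilon$-close to $\max_{i \in S} x_i$ under $\mu_p$ on $\{0,1\}^{n+M}$. Some assignment to the last $M$ coordinates does not increase the error. It turns the maximum into either $\max_{i \in S \cap [n]} x_i$ or the constant~$1$, which is the negation of the empty maximum.
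\end{proof}

Taking $p = 1/2$ recovers the classical FKN theorem.

\section{Proof of main theorem} \label{sec:proof}

\subsection{Proof overview}

The substitution $x_i \mapsto 1-x_i$ exchanges $k$ and $n-k$, preserves affinity, and turns $\max_{i \in S} x_i$ into $1 - \min_{i \in S} x_i$. We therefore assume from now on that $2 \leq k \leq n/2$ and $p = k/n$.

After two standard second-moment computations, we show in Lemma~\ref{lem:round} that the affine approximation can be taken to have integer coefficients. This uses only that $f$ is integer-valued. Booleanity enters in Lemma~\ref{lem:integer}, which passes from integer coefficients to a maximum.

\subsection{First steps}

\begin{lemma} \label{lem:variance}
 For all complex $a_1,\ldots,a_n$,
 \[
  \VV\Bigl[\sum_i a_i x_i\Bigr] = \frac{k(n-k)}{n-1} \left( \frac{1}{n}\sum_i |a_i|^2 - \Bigl|\frac{1}{n}\sum_i a_i\Bigr|^2 \right) \leq p \sum_i |a_i|^2.
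 \]
\end{lemma}
\begin{proof}
 Adding a constant to all the $a_i$ changes neither side of the equality, so in proving it we may take $\sum_i a_i = 0$. Then $\sum_{i \neq j} a_i \overline{a_j} = -\sum_i |a_i|^2$, and by~\eqref{eq:moments} the variance is $p\bigl(1 - \frac{k-1}{n-1}\bigr) \sum_i |a_i|^2$, as claimed. The inequality follows from $n-k \leq n-1$.
\end{proof}

The dual form of this bound supplies a reference coordinate.

\begin{lemma} \label{lem:reference}
 Let $G$ be a complex-valued function on the slice, and let $u_i = \EE[G \mid x_i = 1]$. For some $j \in [n]$,
 \[
  \EE\bigl[|G|^2 \bigm| x_j = 1\bigr] + p \sum_i |u_i - u_j|^2 \leq 3\|G\|^2.
 \]
\end{lemma}
\begin{proof}
 Since $\sum_j x_j = k$, every function $H$ satisfies $\frac1n \sum_j \EE[H \mid x_j = 1] = \EE H$. In particular, the numbers $v_i = u_i - \EE G$ sum to zero, and the average of the left-hand side over $j$ is $\|G\|^2 + 2V$, where $V = p\sum_i |v_i|^2$.

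 The function $h = \sum_i \overline{v_i} x_i$ has mean zero, so $\|h\|^2 \leq V$ by Lemma~\ref{lem:variance}. By Cauchy--Schwarz, $V = p \sum_i \overline{v_i} u_i = \EE[Gh] \leq \|G\| \sqrt{V}$. Hence $V \leq \|G\|^2$.
\end{proof}

\subsection{Rounding the coefficients}

\begin{lemma} \label{lem:round}
 If $f\colon \binom{[n]}{k} \to \ZZ$ is $\epsilon$-close to an affine function and $\epsilon \leq 1/2000$, then $\|f-g\| \leq 24\sqrt{\epsilon}$ for some affine function $g$ with integer coefficients.
\end{lemma}
\begin{proof}
 Let $\ell = c_0 + \sum_i c_i x_i$ be $\epsilon$-close to $f$, and put $F = e(\ell)$ and $G = F-1$. As $\dist(\ell,\ZZ) \leq |\ell - f|$, inequality~\eqref{eq:chord} gives $\|G\|^2 \leq 4\pi^2\epsilon \leq 40\epsilon$. With $u_i$ and $j$ as in Lemma~\ref{lem:reference},
 \begin{equation} \label{eq:reference}
  \EE\bigl[|G| \bigm| x_j = 1\bigr] \leq \sqrt{120\epsilon} \leq \frac14
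  \qquad\text{and}\qquad
  p\sum_i |u_i - u_j|^2 \leq 120\epsilon.
 \end{equation}

 Fix $i \neq j$. We have
 \[
  p(u_i - u_j) = \EE[F \cdot (x_i - x_j)] = \EE[F \cdot x_i(1-x_j)] - \EE[F \cdot x_j(1-x_i)].
 \]
 Exchanging coordinates $i$ and $j$ maps the points with $(x_i,x_j) = (0,1)$ bijectively to those with $(x_i,x_j) = (1,0)$, and multiplies $F$ by $e(c_i - c_j)$. Therefore
 \begin{equation} \label{eq:swap}
  u_i - u_j = \bigl(e(c_i - c_j) - 1\bigr) \, \EE[F \cdot (1-x_i) \mid x_j = 1].
 \end{equation}
 Since $F = 1+G$ and $\EE[1-x_i \mid x_j = 1] = \frac{n-k}{n-1} \geq \frac12$, the first part of~\eqref{eq:reference} shows that the expectation in~\eqref{eq:swap} has modulus at least $1/4$. By~\eqref{eq:chord},
 \[
  \dist(c_i - c_j,\ZZ) \leq |u_i - u_j|,
 \]
 and this holds trivially for $i = j$ as well.

 We can thus write $c_i - c_j = d_i + r_i$ for all $i \in [n]$, with $d_i \in \ZZ$ and $|r_i| \leq |u_i - u_j|$. By Lemma~\ref{lem:variance} and the second part of~\eqref{eq:reference}, the function $R = \sum_i r_i x_i$ has variance at most $120\epsilon$. Because $\sum_i x_i$ is constant, the function $\ell' = \ell - (R - \EE R)$ equals $c + \sum_i d_i x_i$ for some real~$c$, and
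 \[
  \|f - \ell'\| \leq \sqrt{\epsilon} + \sqrt{120\epsilon} \leq 12\sqrt{\epsilon}.
 \]
 Obtain $g$ from $\ell'$ by rounding $c$ to a nearest integer. At every point, $g$ is an integer nearest to~$\ell'$, so $|g - \ell'| \leq |f - \ell'|$. Hence $\|f - g\| \leq 2\|f - \ell'\| \leq 24\sqrt{\epsilon}$.
\end{proof}

\subsection{The case of integer coefficients}

\begin{lemma} \label{lem:integer}
 Let $f\colon \binom{[n]}{k} \to \{0,1\}$ be $\eta$-close to $g = m + \sum_i d_i x_i$, where $m,d_1,\ldots,d_n \in \ZZ$ and $\eta \leq 1/32$. Then one of $f,1-f$ is $5\eta$-close to $\max_{i \in S} x_i$ for a set $S$ with $|S| \leq \max(1,\sqrt{8\eta}/p)$.
\end{lemma}
\begin{proof}
 Subtracting an integer $t$ from every $d_i$ and adding $kt$ to $m$ does not change~$g$, so we may assume that $|\frac1n \sum_i d_i| \leq \frac12$. Replacing $f,g$ by $1-f,1-g$ if necessary, we may also assume that $m \leq 0$. Let $S = \{i : d_i > 0\}$, and write $g = P - N$, where
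 \[
  P = \sum_{i \in S} d_i x_i, \qquad N = |m| + \sum_{i \notin S} |d_i| x_i.
 \]
 Both $P$ and $N$ take non-negative integer values.

 If $z$ is an integer other than $0$ and $1$, then $|z|$ and $|z-1|$ are within a factor of~$2$ of each other. Thus $g(g-1) \leq 2(g-f)^2$ at every point, and so
 \[
  \EE[g(g-1)] \leq 2\eta, \qquad \VV g = \EE[g(g-1)] + \EE[g]\,(1 - \EE[g]) \leq 2\eta + \frac14 \leq \frac{5}{16}.
 \]

 We first show that $\EE P \leq 3/4$. Let $\alpha = \frac1n \sum_i |d_i|$. We have $d_i^2 \geq |d_i|$ and $|\frac1n \sum_i d_i| \leq \min(\alpha,\frac12)$, and $n \geq 2k$ gives $\frac{n-k}{n-1} \geq \frac{k}{2k-1}$. Lemma~\ref{lem:variance} therefore yields
 \begin{equation} \label{eq:alpha}
  \frac{5}{16} \geq \VV g \geq \frac{k^2}{2k-1} \Bigl( \alpha - \min\bigl(\alpha,\tfrac12\bigr)^2 \Bigr).
 \end{equation}
 The right-hand side is strictly increasing in~$\alpha$. At $\alpha = \frac{3}{4k}$ it equals $\frac{12k-9}{16(2k-1)}$, which is at least $\frac{5}{16}$ since $k \geq 2$. Hence $\alpha \leq \frac{3}{4k}$, and $\EE P \leq k\alpha \leq 3/4$.

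 The functions $P$ and $N$ have non-negative coefficients and involve disjoint sets of coordinates, so~\eqref{eq:moments} implies $\EE[PN] \leq \EE P \cdot \EE N \leq \frac34 \EE N$. Also $N(N+1) \geq 2N$, as $N$ is an integer. Consequently
 \begin{equation} \label{eq:main}
  2\eta \geq \EE[g(g-1)] = \EE\bigl[P(P-1) + N(N+1) - 2PN\bigr] \geq \EE[P(P-1)] + \frac12 \EE N.
 \end{equation}
 The two terms on the right are non-negative, so each is at most $2\eta$.

 The second term controls the error. At a point where $f = g$ and $N = 0$, we have $P = f \in \{0,1\}$, and hence $f = \max_{i \in S} x_i$. Therefore
 \[
  \Pr\bigl[f \neq \max_{i \in S} x_i\bigr] \leq \Pr[f \neq g] + \EE N \leq 5\eta.
 \]

 The first term controls the size of~$S$. Let $X = \sum_{i \in S} x_i$, an integer between $0$ and~$P$. If $|S| \geq 2$ then by~\eqref{eq:moments},
 \[
  2\eta \geq \EE[P(P-1)] \geq \EE[X(X-1)] \geq |S|(|S|-1)\frac{p^2}{2} \geq \frac{p^2|S|^2}{4}. \qedhere
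 \]
\end{proof}

The theorem is the composition of the last two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 If $\epsilon > 1/20000$, take $S = \emptyset$: one of $f,1-f$ is $\frac12$-close to~$0$, and $\frac12 < 10^4\epsilon$. Otherwise, Lemma~\ref{lem:round} allows us to apply Lemma~\ref{lem:integer} with $\eta = 576\epsilon < 1/32$. The resulting error is at most $2880\epsilon$, and $\sqrt{8\eta} \leq 70\sqrt{\epsilon}$.
\end{proof}

\end{document}
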